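\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,bbm,enumerate}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Mats}[1]{\operatorname{Mat}_{n\times n}(#1)}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\zero}{\mathbb{O}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\bR}{\bar R}
\newcommand{\bA}{\bar A}
\newcommand{\R}{\mathbb{R}}

\title[Block-diagonal reduction of square matrices]
{Block-diagonal reduction of square matrices over commutative rings.\\
(A short proof: kernels vs cokernels)}
\author{Claude}
\date{Autonomous unpublished manuscript}
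\subjclass[2020]{15A21, 15B33, 13C14}
\keywords{Block-diagonalization, decomposition of modules, Fitting ideals,
determinantal representations, stable equivalence of matrices}

\begin{document}

\begin{abstract}
Consider a square matrix $A$ over a commutative ring, whose determinant is a
product of pairwise co-prime regular elements, $\det(A)=f_1\cdots f_r$. Does $A$
split into blocks accordingly? Kerner and Vinnikov found that the answer is
governed by the inclusion $I_{n-1}(A)\subseteq\sum_i(\prod_{j\neq i}f_j)$. Their
proof uses an obstruction module, Henselization and the implicit function theorem.

This note contains the following.
\begin{itemize}
\item A direct proof of their criterion, for all rings and all $r$ at once. The
cokernel of $A$ is the kernel of $A$ modulo $\det(A)$, and the inclusion places
this kernel inside a direct sum that $A$ respects.
\item A correction to the meaning of ``stably'' in the criterion. Over a general
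ring one has to adjoin zero columns as well as unit blocks. We determine exactly
when unit blocks suffice.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Fix a commutative ring $R$ with unit. Two matrices over $R$ are equivalent,
$A\sim B$, if they differ by changes of bases in the source and in the target.
Over a principal ideal domain the Smith normal form describes the equivalence
classes. In higher dimension there is no such form, and one asks a weaker question:
\begin{equation}\label{Eq.question}
\begin{array}{l}
\text{Let $A\in\Mats{R}$ have determinant $f=f_1\cdots f_r$.}\\
\text{Is $A$ equivalent to some $A_1\oplus\cdots\oplus A_r$ with $\det(A_i)=f_i$?}
\end{array}
\end{equation}
Put $g_i:=\prod_{j\neq i}f_j$. If the answer is positive, then the minors of size
$n-1$ satisfy
\begin{equation}\label{Eq.condition}
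I_{n-1}(A)\subseteq (g_1,\dots,g_r).
\end{equation}
The main criterion of Kerner and Vinnikov, \cite[Theorem 4.1]{KV}, is the
converse, for $\{f_i\}$ regular and pairwise co-prime. It asserts that
\eqref{Eq.condition} is equivalent to the stable decomposability of $A$ over any
ring, and to the decomposability of $A$ itself in the local and graded cases. They
had treated hypersurface germs over a field earlier, in \cite{KV.local}, and linear
determinantal representations of projective hypersurfaces in \cite{KV.global}.

The proof in \cite{KV} has two stages. First the problem is moved to a local
Henselian ring, by constructing an obstruction module and following it under base
change, \cite[\S\S3.2--3.4]{KV}. Then ``almost projectors'' are built from the
adjugate matrix, block-diagonalized by the implicit function theorem, and corrected
to true projectors, with an induction on $r$, \cite[\S\S4.1--4.2]{KV}. A shorter
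proof, through a determinantal complex, is announced in \cite[\S1.3]{KV}. We know
of no public version of it. (The note \cite{Kerner} applies the criterion to
quivers and quotes it without proof.)

\subsection{}
We make two contributions.
\begin{itemize}
\item (\emph{A direct proof}) Let $\bR=R/(f)$. The adjugate matrix identifies
$\Coker(A)$ with the module of solutions of $Av=0$ in $\bR^n$. By
\eqref{Eq.condition} every solution lies in $\sum g_i\bR^n$. By co-primeness this
sum is direct. The matrix $A$ preserves each summand, so the module of solutions
splits.

This is the whole argument for $\Coker(A)$, and it replaces both stages above. To
split the matrix it remains to choose a basis whose vectors map into the summands.
In the local and graded cases Nakayama's lemma provides one.

\item (\emph{The meaning of ``stably''}) In \cite[\S2.1.vi]{KV} the stable
decomposability of $A$ is identified, by Fitting's lemma, with the decomposability
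of $\Coker(A)$, and the proof for general rings passes through this
identification. Fitting's lemma requires both unit blocks and zero columns, while
the definition of stable equivalence in \cite[\S2.1.v]{KV} allows only unit blocks.
With that literal definition, part 1 of \cite[Theorem 4.1]{KV} is false, see
example \ref{Ex.sphere}.

We therefore prove this part, over every ring, both for $\Coker(A)$ and for $A$
stabilized in Fitting's sense. We also find the exact condition under which the
literal version holds. Part 2, the local and graded cases, needs no change.
\end{itemize}

The isomorphism between the cokernel and the kernel modulo $f$ is the standard
periodicity of matrix factorizations, due to Eisenbud \cite{Eisenbud80}. The
closest antecedent of our argument is \cite{KV.local}. There, for hypersurface
germs, the kernel module is studied, $(g_1,\dots,g_r)$ is identified with the
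conductor for the separation of components, and \eqref{Eq.condition} is interpreted
as a saturation property of the kernel. Our point is that the directness of
$\sum g_i\bR$ alone splits the kernel, over any ring. The stabilization used for
general rings is the classical device of Fitting \cite{Fitting}. No result of
\cite{KV.local,KV.global,KV} is used in the proofs.

\subsection{The contents of the paper}
\begin{itemize}
\item[\S\ref{Sec.Prep}] fixes the notions of decomposability, proves the one lemma
on co-prime elements that we need, and recalls two standard facts for the local
and graded cases.
\item[\S\ref{Sec.Main}] states the criterion, theorem \ref{Thm.main}. Necessity is
proved in \S\ref{Sec.Necessity} and sufficiency in \S\ref{Sec.Sufficiency}.
Then \S\ref{Sec.Example} gives the counterexample, and \S\ref{Sec.Remarks} relates
the proof to the almost projectors of \cite{KV}.
\end{itemize}

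\section{Preparations}\label{Sec.Prep}

\subsection{Notation and conventions}\label{Sec.Notation}
Rings are commutative and unital. No Noetherian assumption is made anywhere.
\begin{enumerate}[\bf i.]
\item We write $\one$ and $\zero$ for unit and zero matrices, and $I_j(B)$ for the
ideal of $j\times j$ minors of $B$. For $A\in\Mats{R}$ the adjugate matrix has its
entries in $I_{n-1}(A)$ and satisfies $A\Adj(A)=\Adj(A)A=\det(A)\one$.

For a module $N$ and $h\in R$, the submodule $H^0_{(h)}(N)$ consists of the
elements killed by some power of $h$.

\item If $B$ has $m$ rows, then the Fitting ideal $\Fitt_j(\Coker B)=I_{m-j}(B)$
depends only on the module $\Coker(B)$. For finitely presented modules $N,N'$,
with $N$ generated by $k$ elements, one has
\begin{gather}
\Ann(N)^k\subseteq\Fitt_0(N)\subseteq\Ann(N),\label{Eq.Fitt.Ann}\\
\Fitt_j(N\oplus N')=\sum_{a+b=j}\Fitt_a(N)\cdot\Fitt_b(N').\label{Eq.Fitt.sum}
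\end{gather}
See \cite[\S20.2]{Eisenbud-book} and \cite[Tag 07ZA]{Stacks}.

\item A \emph{graded ring} means $R=\oplus_{d\ge0}R_d$ with $R_0$ local. (In
\cite[\S2.1.v]{KV} the ring $R_0$ is also Noetherian.) A matrix is \emph{graded}
if $a_{ij}\in R_{c_j-d_i}$ for some integers $c_\bullet,d_\bullet$, i.e., it is a
degree-preserving map of graded free modules.

\item (The decomposability)
\begin{Definition}\label{Def}
Fix $A\in\Mats{R}$ and a factorization $\det(A)=f_1\cdots f_r$.
\begin{enumerate}[1.]
\item $\Coker(A)$ is \emph{decomposable} if it is a direct sum
$\oplus_{i=1}^r M_i$ with $\sqrt{\Fitt_0(M_i)}=\sqrt{(f_i)}$.
\item A matrix is \emph{decomposable} if it is equivalent to $\oplus_{i=1}^r A_i$,
where $A_i$ has $m_i$ rows and $\sqrt{I_{m_i}(A_i)}=\sqrt{(f_i)}$.
\item $A$ is \emph{stably decomposable} if some $A\oplus\one$ is decomposable.
\item $A$ is \emph{Fitting-stably decomposable} if some $[A\oplus\one\mid\zero]$ is
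decomposable. Here $\zero$ is a block of zero columns.
\end{enumerate}
\end{Definition}
The first three notions are those of \cite{KV}, with the prefix
``$(f_1,\dots,f_r)$-'' omitted.

Suppose $\det(A)$ is not a zero divisor and $A\oplus\one\sim\oplus A_i$. Then each
$A_i$ becomes an isomorphism over $R[1/\det(A)]\supseteq R$. Hence the blocks $A_i$
are square and injective.
\end{enumerate}

\subsection{Co-prime elements}
As in \cite{KV}, an element is \emph{regular} if it is not a unit and not a zero
divisor, and regular elements $f_1,f_2$ are \emph{co-prime} if
$(f_1)\cap(f_2)=(f_1f_2)$. For regular, pairwise co-prime $f_1,\dots,f_r$ we put
\[
f:=f_1\cdots f_r,\qquad g_i:=\prod_{j\neq i}f_j,\qquad \bR:=R/(f).
\]

\begin{Lemma}\label{Lem.coprime}
\begin{enumerate}[\bf 1.]
\item The elements $f_j$, for $j\neq i$, and their product $g_i$ act injectively
on $R/(f_i)$.
\item The sum of ideals $g_1\bR+\cdots+g_r\bR\subseteq\bR$ is direct.
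\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} If $af_j\in(f_i)$, then $af_j\in(f_if_j)$. Cancel $f_j$ to get
$a\in(f_i)$.

{\bf 2.} Let $\sum a_jg_j\in(f)$. Reduction modulo $f_i$ gives $a_ig_i\in(f_i)$.
By part 1 we get $a_i\in(f_i)$, and so $a_ig_i\in(f)$.
\end{proof}

\subsection{Modules over local/graded rings}
Both facts below are standard, and we include proofs to cover non-Noetherian rings.
The second, proved by the argument of McCoy \cite{McCoy}, is needed only to allow
non-homogeneous $f_i$ in the graded case.

\begin{Lemma}\label{Lem.graded}
Let $R$ be graded. (This includes all local rings, with the trivial grading.)
\begin{enumerate}[\bf 1.]
\item Every set of homogeneous generators of a finitely generated graded
projective module $P$ contains a basis of $P$.
\item For a graded module $N$ and any $h\in R$, the submodule $H^0_{(h)}(N)$ is
graded.
\end{enumerate}
\end{Lemma}
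\begin{proof}
{\bf 1.} Let $\cm$ be the homogeneous maximal ideal. A finitely generated graded
module $K$ with $K=\cm K$ vanishes, by Nakayama's lemma over $R_0$ in the lowest
degree. Select generators that form a basis of $P/\cm P$. They define a map from a
graded free module to $P$, which is bijective modulo $\cm$. So it is onto, hence
split. Its kernel $K$ is then finitely generated with $K=\cm K$, hence zero.

{\bf 2.} Let $h^kv=0$, with $h,v\neq0$, and let $h'$ be the top homogeneous
component of $h$. Then $(h')^k$ kills the top component of $v$. Thus $(h')^kv$ has
fewer non-zero components than $v$, and it is still killed by $h^k$. Repeating
this, we see that a power of $h'$ kills $v$. Hence so does a power of $h-h'$. By
induction, each component of $h$ has a power that kills $v$, and therefore kills
each component of $v$. So a power of $h$ kills each component of $v$.
\end{proof}

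\section{The decomposability criterion for square matrices}\label{Sec.Main}

\begin{Theorem}\label{Thm.main}
Let $A\in\Mats{R}$ have determinant $f=f_1\cdots f_r$, with $\{f_i\}$ regular and
pairwise co-prime. Recall condition \eqref{Eq.condition}:
$I_{n-1}(A)\subseteq(g_1,\dots,g_r)$.
\begin{enumerate}[\bf 1.]
\item The following are equivalent: \eqref{Eq.condition} holds; $\Coker(A)$ is
decomposable; $A$ is Fitting-stably decomposable.
\item Let $R$ be local, or let both $R$ and $A$ be graded. Then $A$ is
decomposable if and only if \eqref{Eq.condition} holds.
\item $A$ is stably decomposable if and only if \eqref{Eq.condition} holds and
each $H^0_{(f_i)}(\Coker A)$ is the cokernel of an injective square matrix. If all
finitely generated projective $R$-modules are stably free, then
\eqref{Eq.condition} alone suffices.
\end{enumerate}
In all these decompositions $\Fitt_0(M_i)=(f_i)$, resp.\ $I_{m_i}(A_i)=(f_i)$,
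without radicals.
\end{Theorem}

Parts 1 and 2 are the criterion of Kerner and Vinnikov, with stabilization
understood in Fitting's sense. Part 3 settles the version with unit blocks only.

\subsection{The proof of necessity}\label{Sec.Necessity}
Unit blocks and zero columns do not change the cokernel. Hence each kind of
decomposability in definition \ref{Def} gives $\Coker(A)=\oplus M_i$ with
$\sqrt{\Fitt_0(M_i)}=\sqrt{(f_i)}$. By \eqref{Eq.Fitt.Ann} a power of $f_i$ kills
$M_i$. So the next lemma proves the necessity of \eqref{Eq.condition} in all three
parts, and also the last sentence of the theorem.

\begin{Lemma}\label{Lem.Fitting}
Suppose $\Coker(A)=\oplus M_i$, where $M_i$ is killed by a power of $f_i$. Then
$\Fitt_0(M_i)=(f_i)$, and \eqref{Eq.condition} holds.
\end{Lemma}
\begin{proof}
Put $J_i=\Fitt_0(M_i)$. Then $\prod J_i=(f)$ by \eqref{Eq.Fitt.sum}, and
$f_i^d\in J_i$ for $d\gg1$ by \eqref{Eq.Fitt.Ann}. Thus
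$g_i^dJ_i\subseteq(f)\subseteq(f_i)$, and lemma \ref{Lem.coprime} gives
$J_i\subseteq(f_i)$ for all $i$. Consequently $f\in\prod J_j\subseteq g_iJ_i$, and
cancelling $g_i$ gives $f_i\in J_i$. Finally, by \eqref{Eq.Fitt.sum},
\[
I_{n-1}(A)=\Fitt_1(\oplus M_i)=\sum_i g_i\cdot\Fitt_1(M_i)
\subseteq(g_1,\dots,g_r).\qedhere
\]
\end{proof}

\subsection{The proof of sufficiency}\label{Sec.Sufficiency}
Assume \eqref{Eq.condition}. It is used only in Step 1, which splits the module.
The other steps transfer this splitting to the matrix.

\medskip\noindent{\bf Step 1.} (\emph{The cokernel splits.})
Let $\bA$ be the image of $A$ in $\Mats{\bR}$, and let
$M:=\Ker(\bA)\subseteq\bR^n$. Define
\[
p:R^n\to\bR^n,\qquad p(x)=\Adj(A)\,x \bmod f.
\]
As $f$ is not a zero divisor, for $x,y\in R^n$ we have
\[
\Adj(A)x=fy\iff x=Ay,\qquad\qquad Ay=fx\iff y=\Adj(A)x.
\]
The first equivalence gives $\Ker(p)=\Img(A)$, and the second gives $\Img(p)=M$.
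Thus $p$ identifies $\Coker(A)$ with $M$.

By \eqref{Eq.condition} and lemma \ref{Lem.coprime} we have
$M=\Img(p)\subseteq\oplus_i\, g_i\bR^n$. Write $v\in M$ as $\sum v_i$, with
$v_i\in g_i\bR^n$. Then $\sum\bA v_i=0$ and $\bA v_i\in g_i\bR^n$. The sum is
direct, so $\bA v_i=0$ for each $i$. Therefore
\begin{equation}\label{Eq.splitting}
M=M_1\oplus\cdots\oplus M_r,\qquad\text{where}\quad M_i:=M\cap g_i\bR^n.
\end{equation}
Here $f_iM_i=0$, so $\Fitt_0(M_i)=(f_i)$ by lemma \ref{Lem.Fitting}. Hence
$\Coker(A)$ is decomposable.

For $j\neq i$ the element $f_i$ acts injectively on $g_j\bR\cong R/(f_j)$, and
thus on $M_j$. So
\begin{equation}\label{Eq.torsion}
M_i=H^0_{(f_i)}(M).
\end{equation}

\medskip\noindent{\bf Step 2.} (\emph{An adapted basis splits the map.})
Call a basis of $R^n$ \emph{adapted} if $p$ sends each of its vectors into one of
the $M_i$. Such a basis gives $R^n=\oplus F_i$, with $F_i$ free and
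$p(F_i)\subseteq M_i$. Then $p$ is the direct sum of surjections $F_i\to M_i$, and
so its kernel $\Img(A)$ is the direct sum of the modules $\Img(A)\cap F_i$. Since
$A$ is injective, its source splits too: $R^n=\oplus G_i$, with $G_i:=A^{-1}(F_i)$.
Thus $A$ is the direct sum of the maps $G_i\to F_i$ in the exact sequences
\begin{equation}\label{Eq.blocks}
0\to G_i\xrightarrow{\ A\ }F_i\xrightarrow{\ p\ }M_i\to0.
\end{equation}
The modules $G_i$ are finitely generated and projective. If they are free, then
$A$ is decomposable.

\medskip\noindent{\bf Step 3.} (\emph{Part 2.})
Let $R$ be local. The submodules $p^{-1}(M_i)$ generate $R^n$. By lemma
\ref{Lem.graded} their union contains a basis, which is adapted. By the same lemma
the $G_i$ are free. So $A$ is decomposable.

In the graded case give $M$ the grading of $\Coker(A)$. The $M_i$ are graded, by
\eqref{Eq.torsion} and lemma \ref{Lem.graded}. Now the same argument applies to
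the homogeneous elements of the $p^{-1}(M_i)$. It makes the $F_i$ graded, hence
the $G_i$ graded and free.

\medskip\noindent{\bf Step 4.} (\emph{Part 1.})
Over any ring an adapted basis exists after stabilization. Enlarge the standard
basis $e_1,\dots,e_n$ by new vectors $e_{ki}$, for $1\le k\le n$ and $2\le i\le r$,
and set $p(e_{ki})=0$. The kernel of the extended map $p:R^{nr}\to M$ is the image
of $A':=A\oplus\one$. Choose $x_{ki}\in R^n$ so that $p(x_{ki})$ is the
$M_i$-component of $p(e_k)$. Two successive triangular changes give the basis
\[
u_{ki}:=e_{ki}+x_{ki}\quad(i\ge2),\qquad\qquad u_{k1}:=e_k-\sum_{i\ge2}u_{ki}.
\]
It satisfies $p(u_{ki})\in M_i$ for all $k,i$. So Step 2 applies to $A'$, and
presents it as a direct sum of maps $G_i\to F_i$ as in \eqref{Eq.blocks}, with
$\oplus G_i=R^{nr}$.

Let $A_i$ be the composition $R^{nr}\twoheadrightarrow G_i\to F_i$. It is a map of
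free modules, with cokernel $M_i$. After reordering the summands of its source,
$\oplus A_i$ becomes $A'$ extended by zero on
\[
\bigoplus_i\bigoplus_{j\neq i}G_j\cong(R^{nr})^{r-1}.
\]
This module is free. Hence $[A'\mid\zero]\sim\oplus A_i$, i.e., $A$ is
Fitting-stably decomposable.

\medskip\noindent{\bf Step 5.} (\emph{Part 3.})
Suppose the modules $G_i$ of Step 4 are stably free, say $G_i\oplus R^{s_i}$ is
free. Adding the identity of $R^{s_i}$ to each map $G_i\to F_i$ shows that $A$ is
stably decomposable. This applies if $M_i$ is the cokernel of an injective
$s_i\times s_i$ matrix, because Schanuel's lemma and \eqref{Eq.blocks} then give
$G_i\oplus R^{s_i}\cong F_i\oplus R^{s_i}$.

Conversely, take a decomposition $A\oplus\one\sim\oplus B_i$. Its blocks are square
and injective, by \S\ref{Sec.Notation}.iv. It gives $M=\oplus M_i'$, where
$M_i'\cong\Coker(B_i)$ is killed by a power of $f_i$. Then $M_i'\subseteq M_i$ by
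\eqref{Eq.torsion}, and so $M_i'=M_i$ by \eqref{Eq.splitting}. This finishes the
proof of theorem \ref{Thm.main}. \qed

\subsection{An example: unit blocks vs zero columns}\label{Sec.Example}
By part 3, condition \eqref{Eq.condition} implies stable decomposability over
principal ideal domains and over polynomial rings over a field. This implication
fails for general rings.

\begin{Example}\label{Ex.sphere}
Take the coordinate ring of the real sphere, and the matrix
\[
R=\R[x,y,z]/(x^2+y^2+z^2-1),\qquad
A=\begin{bmatrix}x&-y\\y&x\end{bmatrix}.
\]
Then $\det(A)=f_1f_2$, with $f_1=1-z$ and $f_2=1+z$. These are non-zero non-units
of the domain $R$, and $(f_1,f_2)=R$. So they are regular and co-prime, and
\eqref{Eq.condition} holds. We claim that $A$ is not stably decomposable.

Otherwise, for some $N\ge2$ and $U,V\in GL(N,R)$, we have
\[
A\oplus\one=U\cdot(A_1\oplus\one)\cdot(\one\oplus A_2)\cdot V,
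\]
where $A_i$ is square and $(\det A_i)=(f_i)$. View these matrices as continuous
functions on $S^2$. The factors $U$, $V$, $A_1\oplus\one$ are invertible on the
hemisphere $z\le0$, and $\one\oplus A_2$ is invertible on the hemisphere $z\ge0$.
So each factor restricts on the equator to a contractible loop in $GL(N,\R)$, and
so does their product. But on the equator $A\oplus\one$ is one full rotation of a
plane. This loop generates $\pi_1(GL(N,\R),\one)=\pi_1(SO(N))$, which is
$\mathbb{Z}$ for $N=2$ and $\mathbb{Z}/2$ for $N\ge3$. This is a contradiction.
\end{Example}

\subsection{Remarks on the proof and on the assumptions}\label{Sec.Remarks}
\begin{enumerate}[\bf i.]
\item The proof explains why Henselization can be avoided. Write
$\Adj(A)=\sum g_iB_i$. By Step 1 the columns of $g_iB_i$ lie in $M$ modulo $f$, so
$P_i:=AB_i/f_i$ is a matrix over $R$. These are the almost projectors of
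\cite[\S4.2]{KV}. They satisfy $\sum P_i=\one$ and $\Adj(A)P_i=g_iB_i$. Hence on
$\Coker(A)$ they already induce the true projectors of \eqref{Eq.splitting}, and
there is no need to make them idempotent on $R^n$. Over a local ring $(R,\cm)$, any
$n$ columns of $[P_1|\cdots|P_r]$ that are independent modulo $\cm$ form an adapted
basis.

\item Some condition on $R_0$ is unavoidable in the graded case, since the ring of
example \ref{Ex.sphere} can be given the trivial grading. The proof shows that
locality of $R_0$ is enough, without Noetherianity.
\end{enumerate}

\end{document}
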